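# Almost complete isometries without linear embeddings: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Chávez-Domínguez and Sinclair proved that an operator space can embed almost completely isometrically into another without embedding $\mathbb R$-isomorphically into it. Their proof uses Lipschitz-free operator spaces and two structure theorems for Lipschitz-free Banach spaces. We give a one-page proof from the definitions, using an explicit map and the countability of the dyadic intervals. In our example there is not even a bounded $\mathbb R$-linear injection. An independent last section shows that in every such example, even for almost complete Lipschitz embeddings, the domain is nonseparable and the target is not a dual space.

## 1. Introduction

Scalars may be real or complex. An *operator space* is a closed linear subspace $X\subset B(H)$, and $M_n(X)$ carries the norm of $B(H^n)$. For any map $f:X\to Y$, write $f_n([x_{ij}])=[f(x_{ij})]$. We call $f$ an *$n$-isometry* if $f_n$ preserves distances.

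Following [6], $X$ *almost completely isometrically embeds* into $Y$ if for every $n$ there is an $n$-isometry $f^n:X\to Y$. It *almost completely Lipschitz embeds with distortion $K$* if for every $n$ there is $f^n:X\to Y$ such that

$$\|A-B\|\le\|f^n_n(A)-f^n_n(B)\|\le K\|A-B\|\qquad(A,B\in M_n(X)).$$

Requiring the maps $f^n$ to be $\mathbb R$-linear gives *almost complete $\mathbb R$-linearly isometric* and *almost complete $\mathbb R$-isomorphic* embeddability, respectively.

### Previous results

The main theorem of [6] answers a question from [5].

**Theorem** (Braga, Chávez-Domínguez and Sinclair [6, Theorem 1.4]). *There are operator spaces $X$ and $Y$ such that $X$ almost completely isometrically embeds into $Y$ but does not $\mathbb R$-isomorphically embed into $Y$. In particular, almost complete isometric embeddability and almost complete Lipschitz embeddability are each strictly weaker than their $\mathbb R$-linear counterparts.*

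The Banach space version is due to Godefroy and Kalton [11]. The only earlier proof of the operator space theorem that I know is the one in [6]. It takes $X$ nonseparable and Hilbertian, and has four ingredients:

1. the construction of the $n$-Lipschitz-free operator spaces $\mathcal F^n(X)$ and of $n$-isometries $X\to\mathcal F^n(X)$;
2. a gliding hump argument in the $c_0$-sum of these spaces;
3. Kaufmann's theorem that the free space $\mathcal F(X)$ is isomorphic to its countable $\ell_1$-sum [14];
4. the theorem that a nonseparable Hilbert space does not embed linearly into its free space (see [11] and [17, Theorem 5.21]).

The later examples in [4, 7] concern a weaker notion, coarse embeddability of bounded sets. The free construction has been generalized in [8]. The recent Lipschitz equivalent, nonisomorphic Banach spaces of [15, 16] are separable, so by Theorem 2 below they cannot serve as domains here.

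### What is new

We prove the following without any of the four ingredients, and without citing any other theorem.

**Theorem 1.** *Let $\Gamma\subset\mathbb R$ be an uncountable set. Let $X$ be $c_0(\Gamma)$ or $\ell_2(\Gamma)$, with any operator space structure. There is an operator space $Y$ such that $X$ almost completely isometrically embeds into $Y$, but no bounded $\mathbb R$-linear map $X\to Y$ is injective.*

For example, $X$ can be $c_0(\Gamma)$ acting diagonally on $\ell_2(\Gamma)$. Theorem 1 contains the whole of [6, Theorem 1.4], since each kind of linear embedding mentioned there supplies a bounded $\mathbb R$-linear injection. (The proof in [6] also allows Hilbertian domains of dimension above the continuum, which the theorem does not require.)

The ideas we combine are known. The map $s$ below is a form of the Lipschitz lifting of Aharoni and Lindenstrauss [1] for the space of Johnson and Lindenstrauss [12]. The countability obstruction comes from the same example; see also [2, 3, 13]. Sums of spaces normed by $\max\{\|Qy\|,\varepsilon\|y\|\}$, with $Q$ a quotient map, are used in [4, 7].

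The simplification comes from one observation: *the graph map $x\mapsto(x,g(x))$ of any $\frac1n$-Lipschitz map $g$ is an exact $n$-isometry into the $\ell_\infty$-sum.* Thus one scalar construction, rescaled, handles every matrix level.

## 2. Proof of Theorem 1

We use two immediate facts about matrix norms. First, an $\ell_\infty$-sum of operator spaces acts block diagonally, so at each matrix level its norm is the supremum of the norms of the components. Second,

$$\max_{i,j}\|a_{ij}\|\le\|[a_{ij}]\|\le n\max_{i,j}\|a_{ij}\| \tag{1}$$

for every $n\times n$ operator matrix. The upper bound follows from the Cauchy–Schwarz inequality.

Regard each $x\in X$ as a function on $\mathbb R$ that vanishes off $\Gamma$. Then $\sup|x|\le\|x\|$, and $\{t:|x(t)|>\varepsilon\}$ is finite for every $\varepsilon>0$.

**Step 1: encoding $x$ by countably many numbers.** Let $D$ be the countable set of dyadic intervals $[j2^{-k},(j+1)2^{-k})$, where $j\in\mathbb Z$ and $k\ge0$. Let $I_k(t)$ be the one of length $2^{-k}$ that contains $t$. Define $s:X\to\ell_\infty(D)$ by

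$$s(x)(I)=\sup_I x+\inf_I x$$

for real-valued $x$, and by $s(x)=s(\operatorname{Re}x)+i\,s(\operatorname{Im}x)$ in general. Each supremum and each infimum is a $1$-Lipschitz function of $x$, so

$$\|s(x)-s(x')\|\le4\|x-x'\|. \tag{2}$$

Moreover,

$$\lim_{k\to\infty}s(x)(I_k(t))=x(t)\qquad(t\in\mathbb R). \tag{3}$$

To check this, let $x$ be real-valued and let $\varepsilon>0$. For all large $k$ we have $|x|\le\varepsilon$ on $I_k(t)\setminus\{t\}$. Hence the supremum over $I_k(t)$ tends to $\max\{x(t),0\}$ and the infimum tends to $\min\{x(t),0\}$. These limits add up to $x(t)$.

**Step 2: the space and the embeddings.** Let $\ell_\infty(D)$ act diagonally on $\ell_2(D)$, and put

$$Y_n=\Big\{(x,z)\in X\oplus_\infty\ell_\infty(D):\ \lim_{k\to\infty}z(I_k(t))=\frac{x(t)}{4n}\ \text{ for all }t\in\mathbb R\Big\},$$

$$Y=\Big(\bigoplus_{n\ge1}Y_n\Big)_{\ell_\infty}.$$

The conditions defining $Y_n$ are linear and are preserved under uniform limits. So $Y_n$ and $Y$ are operator spaces. By (3), the formula

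$$f^n(x)=\Big(x,\frac{s(x)}{4n}\Big)$$

defines a map $X\to Y_n\subset Y$. For $A=[a_{ij}]$ and $B=[b_{ij}]$ in $M_n(X)$, (1) and (2) give

$$\|s_n(A)-s_n(B)\|\le4n\max_{i,j}\|a_{ij}-b_{ij}\|\le4n\|A-B\|.$$

Therefore

$$\|f^n_n(A)-f^n_n(B)\|=\max\Big\{\|A-B\|,\ \frac{\|s_n(A)-s_n(B)\|}{4n}\Big\}=\|A-B\|.$$

Thus $X$ almost completely isometrically embeds into $Y$.

**Step 3: there is no bounded linear injection.** Write $y\in Y$ as $((x_n,z_n))_n$. By the definition of $Y_n$, if $z_n=0$ then $x_n=0$. So the bounded $\mathbb R$-linear functionals

$$y\mapsto\operatorname{Re}z_n(I),\qquad y\mapsto\operatorname{Im}z_n(I)\qquad(n\ge1,\ I\in D)$$

form a countable family $\Phi$ that separates the points of $Y$.

Let $T:X\to Y$ be bounded and $\mathbb R$-linear, and let $(e_t)_{t\in\Gamma}$ be the unit vectors of $X$. For $\varphi\in\Phi$ and a finite set $F\subset\Gamma$, a suitable choice of signs gives

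$$\sum_{t\in F}|\varphi(Te_t)|=\varphi T\Big(\sum_{t\in F}\pm e_t\Big)\le\|\varphi T\|\sqrt{|F|}.$$

Hence, for each $m\ge1$, only finitely many $t$ satisfy $|\varphi(Te_t)|>1/m$. There are countably many pairs $(\varphi,m)$, and $\Gamma$ is uncountable. So some $t\in\Gamma$ satisfies $\varphi(Te_t)=0$ for all $\varphi\in\Phi$. Then $Te_t=0$. ∎

## 3. Complement: when linearization is possible

The proof of the main theorem is complete. This independent section shows that two features of the example are unavoidable.

**Theorem 2.** *Let $X$ and $Y$ be operator spaces.*

**(a)** *Suppose that $X$ is separable, or that $Y$ is a dual Banach space. If $X$ almost completely Lipschitz embeds into $Y$ with distortion $K$, then for every $\varepsilon>0$ it does so by $\mathbb R$-linear maps with distortion $K+\varepsilon$.*

**(b)** *If $X$ is separable and there is an $n$-isometry $X\to Y$, then there is an $\mathbb R$-linear one.*

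Part (a) strengthens [6, Theorem 1.6], which assumes both that $X$ is separable and that $Y$ is a dual. To my knowledge it is new. Part (b) gives [6, Theorem 1.5]. Its proof is the argument of Figiel [9] and Godefroy–Kalton [11], written without free spaces, as Godefroy did for Banach spaces in [10].

Besides basic functional analysis, we use two classical theorems.

- *Markov–Kakutani:* a commuting family of continuous affine self-maps of a nonempty compact convex subset of a Hausdorff locally convex space has a common fixed point.
- *Mazur:* the norm of a separable real Banach space is Gateaux differentiable at a dense set of points of the unit sphere.

For an $L$-Lipschitz map $f:X\to Y$, let $\mathcal C(f)$ be the convex hull of the maps

$$g^{x,m}(a)=m\big(f(x+a/m)-f(x)\big)\qquad(x\in X,\ m=1,2,\dots).$$

All of them are $L$-Lipschitz and vanish at $0$. In the next lemma, (i) is the averaging argument of [11, Theorem 3.1], and (ii) is a form of the classical invariant mean argument (see [3, Chapter 7]).

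**Lemma 3.** *The closure of $\mathcal C(f)$ contains a bounded $\mathbb R$-linear map $U$ in each of these cases:*

*(i) $X$ is separable, and the closure is taken for pointwise norm convergence;*

*(ii) $Y$ is a dual, and the closure is taken for pointwise weak-star convergence.*

*Proof.* (i) Choose vectors $v_k$ with dense real span $X_0$ and $\sum\|v_k\|<\infty$. Let $\xi=\sum t_kv_k$, where the $t_k$ are independent and uniform on $[0,1]$. Put $\xi_k=\xi-t_kv_k$ and $h(x)=\mathbb Ef(x+\xi)$. Then

$$h(x+rv_k)=\int_r^{r+1}\mathbb Ef(x+\xi_k+tv_k)\,dt.$$

So the derivative of $h$ at $x$ in the direction $v_k$ is $\mathbb E[f(x+\xi_k+v_k)-f(x+\xi_k)]$, which is continuous in $x$. Hence $h$ is $C^1$ on the real span of any finitely many $v_k$.

It follows that the maps

$$a\mapsto\mathbb Eg^{\xi,m}(a)=m\big(h(a/m)-h(0)\big)$$

converge on $X_0$, as $m\to\infty$, to an $\mathbb R$-linear map. They are $L$-Lipschitz, so they converge on all of $X$ to a bounded $\mathbb R$-linear map $U$. Being averages of the maps $g^{x,m}$, they lie in the closure of $\mathcal C(f)$, and so does $U$.

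(ii) The closure is convex and consists of $L$-Lipschitz maps. It is compact by the theorems of Alaoglu and Tychonoff. The maps $(\tau_yg)(a)=g(y+a)-g(y)$ are continuous and affine, and they commute. They preserve the closure because $\tau_yg^{x,m}=g^{x+y/m,m}$. A common fixed point $U$ is additive and Lipschitz, hence $\mathbb R$-linear. ∎

The next lemma is a quantitative form of the Hadamard matrix argument of [5]. We write $J$ for the all-ones matrix of the relevant size. Recall that $\|S\otimes a\|=\|S\|\,\|a\|$ for a scalar matrix $S$.

**Lemma 4.** *Let $N$ be a power of $2$, and suppose that $f_N$ is $K$-Lipschitz. For all $x,y,a\in X$, the increments $u=f(x+a)-f(x)$ and $v=f(y+a)-f(y)$ satisfy*

$$\|u-v\|\le\frac{4K}{\sqrt N}\|a\|.$$

*Proof.* Let $S$ be the $N\times N$ tensor power of $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. Its entries are $\pm1$ and $\|S\|=\sqrt N$, whereas $\|J\|=N$. Define $A,B\in M_N(X)$ by $(a_{ij},b_{ij})=(x+a,x)$ where $S_{ij}=1$, and $(a_{ij},b_{ij})=(y,y+a)$ where $S_{ij}=-1$. Then

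$$A-B=S\otimes a,\qquad f_N(A)-f_N(B)=J\otimes\frac{u-v}2+S\otimes\frac{u+v}2 .$$

The map $f$ is itself $K$-Lipschitz, so $\|u\|,\|v\|\le K\|a\|$. The triangle inequality gives $\frac N2\|u-v\|\le2K\sqrt N\|a\|$. ∎

*Proof of Theorem 2(a).* Fix $n$. Let $N\ge n$ be a power of $2$, and put $\delta=4K/\sqrt N$. Let $f$ be the $N$-th map of the given embedding, translated so that $f(0)=0$. We have

$$g^{x,m}(a)-f(a)=\sum_{j=0}^{m-1}\Big(\big[f(x+\tfrac am)-f(x)\big]-\big[f(\tfrac{(j+1)a}m)-f(\tfrac{ja}m)\big]\Big).$$

By Lemma 4, this has norm at most $\delta\|a\|$. Closed balls are convex, and in a dual space they are weak-star closed. So the map $U$ of Lemma 3 satisfies $\|Ua-f(a)\|\le\delta\|a\|$ for all $a\in X$.

For $A\in M_n(X)$, padding with zeros gives $\|A\|\le\|f_n(A)\|\le K\|A\|$. By (1), $\|U_n(A)-f_n(A)\|\le n\delta\|A\|$. Therefore

$$(1-n\delta)\|A\|\le\|U_n(A)\|\le(K+n\delta)\|A\|.$$

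Take $N$ so large that $n\delta<1$ and $(K+n\delta)/(1-n\delta)\le K+\varepsilon$, and rescale $U$. ∎

*Proof of Theorem 2(b).* Let $f$ be an $n$-isometry, translated so that $f(0)=0$. Put $F=f_n$ and take $U$ from Lemma 3(i). For $A\in M_n(X)$,

$$g^{x,m}_n(A)=m\big(F(J\otimes x+A/m)-F(J\otimes x)\big). \tag{4}$$

This has norm $\|A\|$, so $\|U_n\|\le1$.

Regard $M_n(X)$ and $M_n(Y)$ as real Banach spaces. By Mazur's theorem, it suffices to prove $\|U_n(A)\|\ge1$ when $\|A\|=1$ and the norm has a Gateaux derivative $\varphi$ at $A$.

Choose norm-one functionals $\psi_k$ on $M_n(Y)$ with $\psi_k(F(kA)-F(-kA))=2k$. The function $t\mapsto\psi_kF(tA)$ is $1$-Lipschitz, vanishes at $0$, and increases by $2k$ across $[-k,k]$. So it equals $t$ on that interval. A weak-star cluster point $\psi$ of $(\psi_k)$ therefore satisfies $\|\psi\|\le1$ and $\psi F(tA)=t$ for all real $t$.

Since $\psi F$ is $1$-Lipschitz, for $B\in M_n(X)$ and $t>0$ we have

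$$t-\|tA-B\|\le\psi F(B)\le\|tA+B\|-t .$$

Both bounds tend to $\varphi(B)$ as $t\to\infty$. Thus $\psi F=\varphi$. By (4), $\psi(g^{x,m}_n(A))=\varphi(A)=1$ for all $x$ and $m$. Hence $\psi(U_n(A))=1$, and $\|U_n(A)\|\ge1$. ∎

**Remark.** By (2) and (3), $s$ is a Lipschitz embedding of $c_0(\Gamma)$ into $\ell_\infty(D)$. This classical embedding does not by itself separate the operator space notions. Indeed, Theorem 2(a) and the argument of Step 3 show that $c_0(\Gamma)$ has no almost complete Lipschitz embedding into $\ell_\infty(D)$. The change of target in Step 2 is what removes this obstruction.
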